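# A short proof of strong space-time convexity for quasiconcave solutions of the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve the heat equation, with $u_t>0$ and convex space-time superlevel sets. We show that if a level set has zero normal curvature in a direction $V$ at one point, then the derivative of $u$ in the constant direction $V$ vanishes identically up to that time. The constant rank theorem of Chen, Ma and Salani follows at once. So does their strict convexity theorem in convex rings, now without a waiting time. The proof uses two product-rule identities, Taylor's formula, spatial analyticity and the strong maximum principle.

## 1. Introduction

Write $\nabla$ for the spatial gradient, $D=(\nabla,\partial_t)$ for the space-time gradient, and $H=\partial_t-\Delta$. A classical solution of $Hf=0$ is called *caloric*. The coordinate vectors of $\mathbb R^{n+1}$ are $e_1,\dots,e_n,e_t$. For a vector or vector field $Y$, put $Yf=Y\cdot Df$.

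Given $u$ with $Du\ne0$, call $Y$ *tangent* if $Yu=0$. The second fundamental form of a space-time level set of $u$ is
$$
\mathrm{II}(Y,Z)=-\frac{D^2u(Y,Z)}{|Du|}\qquad(Y,Z\text{ tangent}).
$$
Where $\nabla u\neq 0$, the second fundamental form $\mathrm{II}_x$ of a spatial level set is a positive multiple of the restriction of $\mathrm{II}$ to spatial tangent vectors.

A *convex ring* is a set $\Omega=\Omega_0\setminus\overline{\Omega}_1$, where $\Omega_0,\Omega_1\subset\mathbb R^n$, $n\ge2$, are nonempty bounded open convex sets with $\overline\Omega_1\subset\Omega_0$. Consider continuous functions $u$ on $\overline\Omega_0\times(0,\infty)$ such that
$$
Hu=0\ \text{ in }\Omega\times(0,\infty),\qquad
u=0\ \text{ on }\partial\Omega_0\times(0,\infty),\qquad
u=1\ \text{ on }\overline\Omega_1\times(0,\infty).
\tag{1}
$$
Such a function is *space-time quasiconcave* if all the sets $\{(x,t):u(x,t)\ge c\}$ are convex.

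### Known results

Borell [2] proved that the solution of (1) with zero initial data in $\Omega$ is space-time quasiconcave. For other initial data, quasiconcavity need not be preserved, even if the data are smooth and subharmonic (Chau and Weinkove [4]).

Chen, Ma and Salani [7] considered space-time quasiconcave solutions with $u_t>0$ in $C^{2,\alpha}$ convex rings. They proved the following.

* **Constant rank theorem.** If $\mathrm{II}$ attains its minimal rank at $(x_0,t_0)$, then it has that rank throughout $\Omega\times(0,t_0]$. Its minimal rank at time $t$ is nondecreasing in $t$. The same holds for $\mathrm{II}_x$.
* **Main theorem.** For solutions of (1), the spatial superlevel sets with $0<c<1$ are strictly convex for all $t>0$. Moreover, there is $T_0\in[0,\infty)$ such that $\mathrm{II}$ has rank $n-1$ for $0<t\le T_0$ and rank $n$ for $t>T_0$.

They leave open whether $T_0=0$. Their proof derives differential inequalities for elementary symmetric functions of the principal curvatures, first for $\mathrm{II}_x$ and then for $\mathrm{II}$. This computation occupies much of the memoir. Chen [6] extended it to fully nonlinear equations.

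Chau and Weinkove [5] proved that $\mathrm{II}$ is positive definite for all $t>0$ when the initial data are zero. They use a parabolic version of the Rosay–Rudin two-point maximum principle [12], auxiliary boundary value problems, heat kernel asymptotics and boundary unique continuation. Short proofs of other constant rank theorems, by differential inequalities for eigenvalues, are due to Székelyhidi and Weinkove [13] and to Bryan, Ivaki and Scheuer [3].

### Results

Let $U\subset\mathbb R^n$, $n\ge1$, be open and connected. Our local hypothesis is that, at every point of $U\times(0,T]$,
$$
Hu=0,\qquad u_t>0,\qquad D^2u(Y,Y)\le0\ \text{ for all tangent }Y.
\tag{2}
$$
Space-time quasiconcavity implies the last condition. Indeed, a tangent $Y$ with $D^2u(Y,Y)>0$ at an interior point $z$ would give $u(z\pm\varepsilon Y)>u(z)$ for small $\varepsilon$. The condition extends to $t=T$ by continuity. Open time intervals are covered by varying $T$.

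**Theorem 1 (a flat direction is a symmetry).** *Assume (2). Suppose that $V\in\mathbb R^{n+1}$ satisfies $Vu=0$ and $D^2u(V,V)=0$ at one point $(x_0,t_0)\in U\times(0,T]$. Then $Vu\equiv0$ in $U\times(0,t_0]$.*

**Theorem 2 (constant rank).** *Assume (2), and put*
$$
N(t)=\{V\in\mathbb R^{n+1}:Vu\equiv0\text{ in }U\times(0,t]\}.
$$
*At every point $(x,t)$,*
$$
\ker\mathrm{II}=N(t),\qquad \ker\mathrm{II}_x=N(t)\cap(\mathbb R^n\times\{0\}).
$$
*In particular, both ranks are independent of $x$ and nondecreasing in $t$. If either rank attains its minimum at $(x_0,t_0)$, it is constant in $U\times(0,t_0]$.*

**Theorem 3 (the main theorem of [7], with $T_0=0$).** *Let $u$ be a space-time quasiconcave solution of (1) with $u_t>0$ in $\Omega\times(0,\infty)$. Then $\mathrm{II}$ and $\mathrm{II}_x$ are positive definite at every point of $\Omega\times(0,\infty)$. For all $0<c<1$ and $t>0$, the set $\{x:u(x,t)\ge c\}$ is strictly convex.*

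The main contribution is the proof. It follows one caloric function, so it needs no evolution equation for curvatures and no case distinction by rank. To my knowledge, Theorem 1 and the conclusion $T_0=0$ for general initial data are also new. No boundary smoothness is needed. The method uses the linearity of the heat equation, and we make no claim about the nonlinear equations of [6].

Several ingredients have antecedents. Theorem 1 is a parabolic counterpart of the rigidity used by Gabriel [9] and Lewis [10], in which a flat direction forces the convex level surfaces of a harmonic function to be cones. The scaling derivative $x\cdot\nabla u+2tu_t$ appears in Borell's work. Our use of it to cancel a gradient is an infinitesimal analogue of the rescaling in [12] and [5, Lemma 2.1]. Studying a solution through its first nonzero homogeneous Taylor polynomial is classical; see Bers [1].

## 2. Preliminaries

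We use two standard facts, for $U$ open and connected.

* **Regularity** [8, §2.3.3]. A caloric function in $U\times(t_1,t_0]$ is smooth there, and is real analytic in $x$ at each fixed time.
* **Strong maximum principle** [11]. If $f$ is smooth, $f\ge0$ and $Hf\ge0$ in $U\times(t_1,t_0]$, and $f(x_0,t_0)=0$ for some $x_0\in U$, then $f\equiv0$.

Hypothesis (2) implies that **$\nabla u$ never vanishes**. At a zero of $\nabla u$, all of $e_1,\dots,e_n$ would be tangent, giving $u_t=\Delta u\le0$.

Put $r=(|x|^2+|t|)^{1/2}$. All estimates involving $r$ are understood *near the origin and for $t\le0$*. Give the monomial $x^\alpha t^l$ the weight $|\alpha|+2l$. For smooth $f$, let $f_{[j]}$ be the sum of the terms of weight $j$ in its Taylor series at the origin. Taylor's formula gives, for real $s>0$,
$$
f=O(r^s)\quad\Longleftrightarrow\quad f_{[j]}=0\ \text{ for all }j<s.
$$
A spatial derivative lowers weights by one, and a time derivative lowers them by two. In particular, if $f$ is caloric, then so is each $f_{[j]}$.

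**Lemma.** *If $h$ is caloric, $h(0)=0$ and $h\ge-Cr^m$, then $h=O(r^m)$.*

*Proof.* Otherwise the first nonzero part $q=h_{[j]}$ has weight $0<j<m$. For $t\le0$,
$$
q(x,t)=\lim_{\varepsilon\downarrow0}\varepsilon^{-j}h(\varepsilon x,\varepsilon^2t)\ge0.
$$
The polynomial $q$ is caloric and $q(0)=0$. The strong maximum principle gives $q=0$, a contradiction. ∎

## 3. Proof of Theorem 1

Write $V=(a,b)\in\mathbb R^n\times\mathbb R$. In Steps 1 and 2, translate $(x_0,t_0)$ to the origin and rotate the space variables so that
$$
u_n(0)>0,\qquad u_i(0)=0\quad(i<n).
$$

### Step 1. An identity

At the origin, $D^2u$ is semidefinite on the tangent space and $D^2u(V,V)=0$. Hence the linear form $D^2u(V,\cdot)$ vanishes on the tangent space. So there is $\mu\in\mathbb R$ such that
$$
D^2u(V,Y)=\mu\,Yu\quad\text{at the origin, for all }Y\in\mathbb R^{n+1}.
\tag{3}
$$
Correct $V$ by a multiple of the generator of parabolic dilations:
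$$
X=(a-\mu x,\ b-2\mu t),\qquad \psi=Xu.
$$
Since $H(Xf)=X(Hf)-2\mu Hf$, both $\psi$ and $X\psi$ are caloric. The product rule gives
$$
D^2u(X,e_i)=\psi_i+\mu u_i\quad(1\le i\le n),\qquad
D^2u(X,e_t)=\psi_t+2\mu u_t.
\tag{4}
$$
By (3) and (4), $\nabla\psi(0)=0$. Also $\psi(0)=Vu(0)=0$. Thus
$$
\psi=O(r^2).
\tag{5}
$$

The field $W=X-(\psi/u_n)e_n$ is tangent and equals $V$ at the origin. Therefore
$$
\phi:=-D^2u(W,W)\ge0,\qquad \phi(0)=0.
$$
From (4) we have $D^2u(X,X)=X\psi+\mu\psi+\mu(b-2\mu t)u_t$, and so
$$
\phi=-X\psi-\mu\psi-\mu(b-2\mu t)u_t
+\frac{2\psi}{u_n}(\psi_n+\mu u_n)-\frac{\psi^2u_{nn}}{u_n^2}.
$$
For $t\le0$ this reads
$$
\boxed{\ \phi+2\mu^2|t|\,u_t=h+\partial_n\!\left(\frac{\psi^2}{u_n}\right)\ }
\qquad\text{where } h=\mu\psi-X\psi-\mu b\,u_t.
\tag{6}
$$
The function $h$ is caloric. Both terms on the left are nonnegative and vanish at the origin.

### Step 2. $Vu$ vanishes on the whole time slice

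*Claim: if $\psi=O(r^k)$ for an integer $k\ge2$, then $\mu=0$ and $\psi=O(r^{k+1})$.*

The last term of (6) is $O(r^{2k-1})$. Hence $h(0)=0$ and $h\ge-Cr^{2k-1}$. The Lemma gives $h=O(r^{2k-1})$, and then (6) gives
$$
\phi=O(r^{2k-1}),\qquad \mu^2|t|\,u_t=O(r^{2k-1}).
$$
On the axis $x=0$ we have $|t|=r^2$. Since $2k-1>2$ and $u_t(0)>0$, the second estimate forces $\mu=0$. Thus $X=V$ and $\psi=Vu$.

For $\beta\in\{1,\dots,n-1,t\}$, the field $Y_\beta=e_\beta-(u_\beta/u_n)e_n$ is tangent. The Cauchy–Schwarz inequality for the nonnegative form $-D^2u$ on the tangent space gives
$$
|D^2u(W,Y_\beta)|\le C\sqrt\phi=O(r^{k-1/2}).
$$
Since $W=V+O(r^k)$ and $D^2u(V,Y_\beta)=Y_\beta\psi$, it follows that
$$
\psi_\beta-\frac{u_\beta}{u_n}\,\psi_n=O(r^{k-1/2}).
$$
Now $\psi_n=O(r^{k-1})$, and $u_i=O(r)$ for $i<n$. Therefore
$$
\psi_i=O(r^{k-1/2})\quad(i<n),\qquad \psi_t=O(r^{k-1}).
$$
So the polynomial $p=\psi_{[k]}$ satisfies
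$$
p_i=(\psi_i)_{[k-1]}=0\quad(i<n),\qquad p_t=(\psi_t)_{[k-2]}=0.
$$
Thus $p$ is a multiple of $x_n^k$. But $p$ is caloric and $k\ge2$, so $p=0$. This proves the claim.

By (5) and induction, $Vu$ vanishes to infinite order at the origin. It is analytic in $x$, and $U$ is connected. In the original coordinates, we have proved
$$
Vu(\cdot,t_0)\equiv0\quad\text{in }U.
\tag{7}
$$
This is all that Theorem 3 requires.

### Step 3. Earlier times

Put $w=Vu$ and $g=w/u_t$. The field $V-ge_t$ is tangent throughout $U\times(0,t_0]$, so
$$
0\le-D^2u(V-ge_t,V-ge_t)=-Vw+2gw_t-g^2u_{tt}
=-Vw+\partial_t\!\left(\frac{w^2}{u_t}\right).
\tag{8}
$$
Integrate from $t$ to $t_0$ and use (7). This gives
$$
\Phi:=-K-gw\ge0,\qquad\text{where }K(x,t)=\int_t^{t_0}Vw(x,s)\,ds,
$$
and $\Phi(\cdot,t_0)=0$.

At time $t_0$ we have $\nabla w=0$ and $w_t=\Delta w=0$, by (7). Since $Vw$ is caloric,
$$
HK=-Vw(\cdot,t_0)=0.
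$$
Since $u_t$ and $w=gu_t$ are caloric, the product rule gives
$$
u_t\,Hg=2\nabla g\cdot\nabla u_t.
\tag{9}
$$
Consequently
$$
H\Phi=-H(gw)=-w\,Hg+2\nabla g\cdot\nabla w=2u_t|\nabla g|^2\ge0.
$$
The strong maximum principle gives $\Phi\equiv0$ in $U\times(0,t_0]$. Hence $\nabla g\equiv0$ there, and (9) gives $g_t\equiv0$. As $g(\cdot,t_0)=0$, we conclude that $Vu=gu_t\equiv0$ in $U\times(0,t_0]$. ∎

## 4. Consequences

**Proof of Theorem 2.** Theorem 1 says that the kernel of $\mathrm{II}$ at $(x,t)$ is contained in $N(t)$. Conversely, if $V\in N(t)$, then $Vu=0$ and $D(Vu)=0$ at $(x,t)$, so $V\in\ker\mathrm{II}$.

When a semidefinite form is restricted to a subspace, the new kernel is the intersection of the old kernel with that subspace. This gives the formula for $\ker\mathrm{II}_x$. The statements about ranks follow because $N(t)\subset N(s)$ for $s\le t$. ∎

**Proof of Theorem 3.** The ring $\Omega$ is connected, and (2) holds with $U=\Omega$ for every $T$. Suppose that $\mathrm{II}$ has a null vector $V=(a,b)\ne0$ at $(x_0,t_0)$. Since $V$ is tangent and $u_t>0$, we have $a\ne0$. Replacing $V$ by $-V$ if necessary, assume $b\le0$. By (7),
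$$
a\cdot\nabla u(x,t_0)=-b\,u_t(x,t_0)\ge0\qquad\text{for all }x\in\Omega.
$$
A ray from a point of $\Omega_1$ in the direction $a$ crosses $\Omega$ in a segment running from $\partial\Omega_1$ to $\partial\Omega_0$. Along this segment $u(\cdot,t_0)$ is nondecreasing, yet it goes from $1$ to $0$. This is a contradiction. Hence $\mathrm{II}$ is positive definite, and so is $\mathrm{II}_x$.

For $0<c<1$, the boundary of the convex set $\{x:u(x,t)\ge c\}$ lies in $\{x\in\Omega:u(x,t)=c\}$. The direction of any segment in that boundary would be a null vector of $\mathrm{II}_x$. So the set is strictly convex. ∎

We also recover the theorem of Chau and Weinkove [5], and with it the zero-data theorem of [7]. As in [7], quasiconcavity is supplied by Borell's theorem, which is used nowhere else in this paper.

**Corollary.** *The conclusions of Theorem 3 hold for the solution $0\le u\le1$ of (1) with zero initial data in $\Omega$.*

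*Proof.* By [2], $u$ is space-time quasiconcave, so it remains to check that $u_t>0$. Fix $y\in\Omega_1$ and $s>0$. For $0<\varepsilon<1$,
$$
u\big((1-\varepsilon)x+\varepsilon y,\ t+s\big)\ge\min\{u(x,t),\,u(y,t+s/\varepsilon)\}=u(x,t).
$$
Letting $\varepsilon\to0$ shows that $u_t\ge0$. If $u_t(x_0,t_0)=0$ with $x_0\in\Omega$, the strong maximum principle gives $u_t\equiv0$ in $\Omega\times(0,t_0]$. Then $u(\cdot,t_0)=0$ in $\Omega$, contradicting the boundary value $1$. ∎

**Remark.** Without boundary conditions the rank can increase, so Theorem 1 does not extend to times after $t_0$. Let $\Gamma$ be the one-dimensional heat kernel, extended by zero to $t\le0$. Take
$$
u=e^{x+t}-\Gamma(x,t)\quad\text{on }(1,2)\times(-1,\delta],\qquad V=(-1,1).
$$
For small $\delta>0$ we have $u_t>0$. The right side of (8) vanishes for $t\le0$, and equals $\frac{x^4}{16t^4}\,\Gamma\,(1+O(t))$ as $t\downarrow0$, uniformly in $x$. So for small $\delta$ the conditions in (2) hold, and $\mathrm{II}$ has rank $0$ for $t\le0$ and rank $1$ for $t>0$.

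## References

1. L. Bers, *Local behavior of solutions of general linear elliptic equations*, Comm. Pure Appl. Math. 8 (1955), 473–496.
2. C. Borell, *Brownian motion in a convex ring and quasiconcavity*, Comm. Math. Phys. 86 (1982), 143–147.
3. P. Bryan, M. N. Ivaki and J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, arXiv:2012.03867.
4. A. Chau and B. Weinkove, *Counterexamples to quasiconcavity for the heat equation*, Int. Math. Res. Not. (2020); arXiv:1802.04770.
5. A. Chau and B. Weinkove, *Strong space-time convexity and the heat equation*, Indiana Univ. Math. J. 70 (2021); arXiv:1903.03208.
6. C. Chen, *On the microscopic spacetime convexity principle of fully nonlinear parabolic equations II: Spacetime quasiconcave solutions*, arXiv:1403.5078.
7. C. Chen, X.-N. Ma and P. Salani, *On space-time quasiconcave solutions of the heat equation*, Mem. Amer. Math. Soc. 259 (2019), no. 1244. Statements are quoted from the revised version of arXiv:1405.6373.
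8. L. C. Evans, *Partial Differential Equations*, 2nd ed., Amer. Math. Soc., 2010.
9. R. M. Gabriel, *A result concerning convex level surfaces of 3-dimensional harmonic functions*, J. London Math. Soc. 32 (1957), 286–294.
10. J. L. Lewis, *Capacitary functions in convex rings*, Arch. Rational Mech. Anal. 66 (1977), 201–224.
11. L. Nirenberg, *A strong maximum principle for parabolic equations*, Comm. Pure Appl. Math. 6 (1953), 167–177.
12. J.-P. Rosay and W. Rudin, *A maximum principle for sums of subharmonic functions, and the convexity of level sets*, Michigan Math. J. 36 (1989), 95–111.
13. G. Székelyhidi and B. Weinkove, *On a constant rank theorem for nonlinear elliptic PDEs*, arXiv:1509.07168.
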